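\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\Po}{P_{\rm o}}
\newcommand{\Eo}{E_{\rm o}}
\newcommand{\Eu}{E_{\rm u}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calE}{\mathcal E}
\allowdisplaybreaks

\begin{document}
\title{Universal Decoding Using a Quantum Noisy Codebook}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decoder holds noisy copies of $M$ random codewords and a noisy observation of one of them. It must identify that codeword without knowing the joint statistics. For classical finite-state systems, this ignorance is known to cost nothing in error exponent. We solve the problem, to within polynomial factors in the block length $n$, when the copies and the observation are quantum systems with arbitrary memory. The answer is the value $J$ of a convex program. One decoder has error probability at most $4K^2J$ throughout any family of linear dimension $K$, and $K$ is polynomial in $n$ for quantum finite-state systems. Conversely, every system lies in a family of $O(n^2)$ locally rotated copies on which no decoder improves on $J$ by more than a factor $O(n^6)$. For memoryless systems, and for positive finite-state systems with a classical codebook, we obtain the exact error exponents of both the informed and the universal decoder at every positive rate. We also exhibit two binary-input qubit channels that no single decoder can serve with the optimal exponent.
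\end{abstract}

\section{Introduction}

A decoder is universal if it does not depend on the channel, and yet errs about as rarely as the maximum likelihood (ML) decoder. For discrete memoryless channels and random codes, the maximum mutual information decoder has this property \cite{CK}. Ziv \cite{Ziv} obtained it for unifilar finite-state channels, and Lapidoth and Ziv \cite{LZ} for general ones. Feder and Lapidoth \cite{FL} isolated a mechanism behind these results: several decoders can be merged into one, at the cost of a factor equal to their number. See \cite{EF} for recent developments. Motivated by biometric identification, Merhav \cite{Mer} studied a decoder that holds only noisy copies of the codewords. For hidden Markov systems that satisfy a positivity condition, he came within a factor $\exp\{O(n\log\log n/\log n)\}$ of the ML error probability.

Less is known for quantum systems. Hayashi \cite{Hay} constructed capacity-achieving universal codes for memoryless classical--quantum channels. For a known system, Beigi and Tomamichel \cite{BT} achieved an exponent given by the sandwiched R\'enyi information, and Cheng and Liu \cite{CL} achieved the larger one given by the Petz R\'enyi information. The closest work to ours is that of Watanabe, Hayashi, Matsuura and Cheng \cite{WHMC}. For memoryless classical--quantum channels, they showed that universality lowers the reliability, and that the optimal universal exponent at high rates is the sandwiched one.

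This leaves open the setting for which most of the classical theory was built, namely systems with memory. Permutation symmetry is not available there, and since the informed decoder cannot be matched, one must first find the right benchmark.

This paper identifies the benchmark and proves that it is attainable and unimprovable, up to polynomial factors. The result is non-asymptotic. It holds at every rate, for arbitrary memory, and for stored codewords that are themselves quantum. It yields exact exponents for memoryless systems and for a class of finite-state systems. The same converse shows that the bound of \cite{CL} has the exact exponent for the random codebook at all rates. This is the quantum form of Gallager's tightness theorem \cite{Gal}; such a converse is listed as unknown in \cite{CL}. Finally, we show that the merging principle of \cite{FL} fails already for two quantum channels.

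Section 2 sets up the problem. Section 3 states and discusses the results, and Section 4 proves them. Two lemmas are proved in the appendix.

\section{Notation Conventions, Problem Formulation and Assumptions}

\subsection{Notation Conventions}

All Hilbert spaces are finite-dimensional. An operator that acts on some tensor factors is extended by the identity $I$ on the others. We write $\Tr_Y$ for a partial trace and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For $X\ge0$ on $Y$ and $B\ge0$ on $Y\otimes Z$, the operator
\[
\Tr_Y[XB]=\Tr_Y[BX]=\Tr_Y[X^{1/2}BX^{1/2}]
\]
is positive, and it is monotone in both $X$ and $B$. A sequence $a_n$ \emph{has exponent} $E$ if $-\frac1n\ln a_n\to E$.

We use Sion's minimax theorem \cite{Sion} in the following form. For a continuous convex--concave function on a product of two convex sets, one of them compact, the infimum and the supremum may be interchanged.

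\subsection{Problem Formulation and Assumptions}

Let $\calY$ and $\calZ$ be the spaces of one stored symbol and one output symbol, with dimensions $|\calY|$ and $|\calZ|$. Put $Y=\calY^{\otimes n}$ and $Z=\calZ^{\otimes n}$. A \emph{system} is a state $\rho$ on $Y\otimes Z$. It describes a stored codeword together with the output produced when its message is sent. By restricting $Y$ to the support of $\rho_Y$, we assume that $\rho_Y$ is invertible. The dimensions of $Y$ and $Z$ are denoted by $d_Y$ and $d_Z$.

There are $M\ge2$ equiprobable messages, and we write $k=M-1$. The decoder holds the registers $Y_1,\ldots,Y_M$ and $Z$. Under message $m$ their state is
\[
\rho^{(m)}=\rho_{Y_mZ}\otimes N_m,\qquad N_m=\bigotimes_{j\ne m}\rho_{Y_j}.
\]
A decoder is a measurement $\Lambda=\{\Lambda_m\}$. Its error probability, and that of the best \emph{informed} decoder, are
\begin{equation}
\Pe(\Lambda,\rho)=\frac1M\sum_{m=1}^M\Tr[\rho^{(m)}(I-\Lambda_m)],\qquad \Po(\rho)=\min_\Lambda\Pe(\Lambda,\rho).
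\end{equation}

The codebook is \emph{classical} if $\rho=\sum_yP(y)|y\rangle\langle y|\otimes W(y)$. Then $\Pe$ is the average error probability of a random code, drawn from $P$, over the classical--quantum channel $W$. If the states $W(y)$ are also diagonal, we recover the setting of \cite{Mer}, and $\Po$ is the ML error probability. For entangled $\rho$, the model is position-based decoding \cite{AJW}.

As in \cite{Mer}, the decoder knows the law $\rho_Y$ of the stored codewords. A \emph{family} is a set of systems with a common $\rho_Y$. On a family, $\Pe(\Lambda,\rho)$ is linear in $\rho$. The \emph{dimension} $K$ of a family is the dimension of its real linear span.

A \emph{finite-state system} \cite{FNW} has a memory $\Omega$ of dimension $D$, an initial state $\mu$ on $\Omega$, and a quantum channel $\calE$ from $\Omega$ to $\calY\otimes\calZ\otimes\Omega$. The state $\rho_n$ is obtained by applying $\calE$ $n$ times and discarding the memory. This includes all the hidden Markov systems of \cite{Mer}. The state $\rho_n$ is linear in $\mu$, and it is a polynomial of degree $n$ in the $\kappa=D^4|\calY|^2|\calZ|^2$ real parameters of $\calE$. Counting monomials shows that any family of such systems has dimension
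\begin{equation}\label{dim}
K\le D^2(n+1)^\kappa .
\end{equation}

A \emph{metric} is an operator $A\ge0$ on $Y\otimes Z$ with $\Tr_Y[\rho_YA]\le I$. The set $\calA$ of metrics is convex and compact. Define
\begin{equation}\label{J}
J(A,\rho)=\Tr\big[\rho\,(I+A/k)^{-1}\big],\qquad J(\rho)=\min_{A\in\calA}J(A,\rho).
\end{equation}
Classically, $A(y,z)$ is a score, normalized so that an independent codeword reaches the level $a$ with probability at most $1/a$. Thus $(1+A/k)^{-1}$ is a smoothed version of the truncated union bound $\min\{1,k/A\}$.

\section{Main Results}

\begin{theorem}\label{main}
Let $L=\lceil\log_2(32\,d_Yd_Z^3)\rceil$.

(a) For every family $\calF$ of dimension $K$, there is a decoder $\Lambda$ with
\[
\Pe(\Lambda,\rho)\le4K^2J(\rho)\qquad\text{for all }\rho\in\calF.
\]
If the codebook is classical, the same bound holds for one deterministic codebook and one decoder.

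(b) For every system $\rho$, there are a unitary $U$ on $Y$ that commutes with $\rho_Y$ and a unitary $V$ on $Z$ with the following property. The systems $\rho_{ab}=(U^a\otimes V^b)\rho(U^a\otimes V^b)^\dagger$ have the same values of $J$ and $\Po$ as $\rho$, and every decoder satisfies
\[
\frac1{L^2}\sum_{a,b=1}^L\Pe(\Lambda,\rho_{ab})\ge\frac{J(\rho)}{1024\,L^6}.
\]
If $\rho$ is diagonal in a product basis, one can arrange that $\rho_{ab}=\rho$ for all $a,b$.
\end{theorem}

Since $L=O(n)$, the two parts identify $J$ as the benchmark for universal decoding. Up to a polynomial factor, it is attained on every family of polynomial dimension. No guarantee that is invariant under such local rotations can be smaller by more than a polynomial factor, even if we only consider families of polynomial size.

\begin{corollary}\label{fs}
Given $\rho_Y$ and $M$, there is one decoder such that, for every $D$ and every finite-state system $\rho$ with memory dimension $D$ and marginal $\rho_Y$,
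\[
\Pe(\Lambda,\rho)\le2^{D+2}D^4(n+1)^{2\kappa}J(\rho).
\]
\end{corollary}

For classical systems, Theorem \ref{main}(b) gives $J\le1024L^6\Po$. The corollary therefore contains the universality result of \cite{Mer}, for a different decoder, with a polynomial factor and without a positivity assumption.

We next evaluate the exponents. From here on, $M=\lceil e^{nR}\rceil$ with $R>0$. Let $\varrho$ be a state on $\calY\otimes\calZ$ with invertible marginal $\varrho_Y$, and let $\sigma$ range over the invertible states on $\calZ$. For $s\in[0,1]$, put $\alpha=1/(1+s)$ and $\chi=\varrho_Y\otimes\sigma$, and define
\begin{align}
G(s,\sigma)&=-(1+s)\ln\Tr[\varrho^\alpha\chi^{1-\alpha}],&
\Eo(R;\varrho)&=\max_{0\le s\le1}\{\inf_\sigma G(s,\sigma)-sR\},\label{G}\\
F(s,\sigma)&=-(1+s)\ln\Tr[(\chi^{s/2}\varrho\chi^{s/2})^\alpha],&
\Eu(R;\varrho)&=\max_{0\le s\le1}\{\inf_\sigma F(s,\sigma)-sR\}.
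\end{align}
Here $G/s$ and $F/s$ are the Petz and the sandwiched R\'enyi divergences of order $\alpha$. H\"older's inequality gives Sibson's identity,
\begin{equation}\label{sibson}
\inf_\sigma G(s,\sigma)=-\ln\Tr\Gamma_s^{1+s},\qquad\Gamma_s=\Tr_Y[\varrho^\alpha\varrho_Y^{1-\alpha}],
\end{equation}
where the infimum corresponds to $\sigma\propto\Gamma_s^{1+s}$.

\begin{theorem}\label{iid}
Let $\rho=\varrho^{\otimes n}$ and $R>0$.

(a) $\Po(\rho)$ has exponent $\Eo(R;\varrho)$, and $J(\rho)$ has exponent $\Eu(R;\varrho)$.

(b) Every sequence of decoders satisfies
\[
\limsup_{n\to\infty}-\frac1n\ln\sup_{U,V}\Pe\Big(\Lambda,\big[(U\otimes V)\varrho(U\otimes V)^\dagger\big]^{\otimes n}\Big)\le\Eu(R;\varrho),
\]
where $U$ and $V$ are unitaries on $\calY$ and $\calZ$, and $U$ commutes with $\varrho_Y$.

(c) Suppose that $\Eo(R;\varrho)>0$. Then $\Eu(R;\varrho)=\Eo(R;\varrho)$ if and only if $\varrho$ commutes with $\varrho_Y\otimes\Gamma_s^{1+s}$ for some $s$ that attains the maximum in (\ref{G}).
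\end{theorem}

For example, if $\varrho$ is pure and entangled, then at rates with $\Eo>0$, universality is free exactly when the nonzero Schmidt coefficients are all equal.

The rotations in Theorem \ref{main}(b) may act on the whole block. The next theorem shows that, for a classical codebook, finite-state rotations already force the exponent of $J$. We call a finite-state system \emph{positive} if the Choi matrix of $\calE$ is positive definite.

\begin{theorem}\label{mem}
For a positive finite-state system with a classical codebook and every $R>0$, the limits
\[
\bar E_{\rm o}(R)=\lim_{\ell\to\infty}\frac{\Eo(\ell R;\rho_\ell)}\ell,\qquad
\bar E_{\rm u}(R)=\lim_{\ell\to\infty}\frac{\Eu(\ell R;\rho_\ell)}\ell
\]
exist, and they are the exponents of $\Po(\rho_n)$ and $J(\rho_n)$, respectively.

Moreover, for every $\delta>0$ there is an $\ell$ with the following property. Let $\rho_n^V$ be obtained by applying a unitary $V$ to each successive group of $\ell$ output symbols. Then, along the multiples of $\ell$, every sequence of decoders satisfies
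\[
\limsup-\frac1n\ln\sup_V\Pe(\Lambda,\rho_n^V)\le\bar E_{\rm u}(R)+\delta .
\]
\end{theorem}

Each $\rho_n^V$ is a finite-state system: it generates $\ell$ symbols internally, rotates them, and releases them one at a time. Hence the decoder of Corollary \ref{fs} is optimal in exponent, in the minimax sense of the theorem.

Classically, a finite family never entails a loss in exponent. This too fails for quantum systems.

\begin{theorem}\label{two}
There are two memoryless systems $\varrho_+$ and $\varrho_-$, with the same classical binary codebook, a qubit output, and the same function $\Eo(R)$, such that for $0<R<2\cdot10^{-4}$ every sequence of decoders satisfies
\[
\limsup_{n\to\infty}-\frac1n\ln\max_\pm\Pe(\Lambda,\varrho_\pm^{\otimes n})<\Eo(R).
\]
\end{theorem}

A few comments on the proofs are in order. Since decoders cannot be merged, we merge metrics instead. This is possible because $J(A,\rho)$ is monotone in $A$. Linear dimension replaces the approximation by a finite net used in \cite{FL}, and this is why Theorem \ref{main} needs no positivity or mixing. The measurement associated with a metric is that of \cite{BT}, and (\ref{J}) is a truncated relative of their variational bound. The main new tool is Lemma \ref{key}, a lower bound for exponentially many non-commuting hypotheses that remains tight at low rates. It is expressed through the weights that Nussbaum and Szko{\l}a \cite{NS} introduced for two hypotheses.

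We also note two limitations. Our converses concern the random codebook of the model, whereas \cite{WHMC} treats optimized codes. We make no claim about decoding complexity.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}(a) and Corollary \ref{fs}}

We begin with two properties of $J$. If $A\ge A'/c$ with $c\ge1$, then $I+A/k\ge(I+A'/k)/c$, and so
\begin{equation}\label{mono}
J(A,\rho)\le c\,J(A',\rho).
\end{equation}
Next, averaging $\rho$ over the $d_Z^2$ Weyl unitaries on $Z$ gives $\rho_Y\otimes I/d_Z$. Hence $\rho\le d_Z\,\rho_Y\otimes I$, and $\Tr[\rho A]\le d_Z^2$ for every metric $A$. By Jensen's inequality,
\begin{equation}\label{floor}
J(\rho)\ge\frac1{1+d_Z^2/k}\ge\frac1{2d_Z^2}.
\end{equation}

\begin{lemma}\label{dec}
For every $A\in\calA$, there is a decoder with $\Pe(\Lambda,\rho)\le4J(A,\rho)$ for all $\rho$ with marginal $\rho_Y$.
\end{lemma}

\noindent\emph{Proof.} Let $C=A+I$, let $C_m$ be its copy on $Y_m\otimes Z$, and let $\Sigma=\sum_mC_m$. Following \cite{BT}, put
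\[
\Lambda_m=\int_0^\infty(\lambda+\Sigma)^{-1}C_m(\lambda+\Sigma)^{-1}\,d\lambda .
\]
These operators are positive and sum to $I$. By symmetry, we consider message 1. With $B=\Sigma-C_1>0$,
\[
(\lambda+\Sigma)B^{-1}(\lambda+\Sigma)=(\lambda+C_1)B^{-1}(\lambda+C_1)+B+2(\lambda+C_1).
\]
Dropping the last two terms, inverting and integrating, we get
\[
I-\Lambda_1\le\int_0^\infty(\lambda+C_1)^{-1}B(\lambda+C_1)^{-1}\,d\lambda .
\]
Let $E=\Tr_{Y_2\cdots Y_M}[N_1(I-\Lambda_1)]$, so that $\Pe=\Tr[\rho E]$ and $0\le E\le I$. The same averaging maps $B$ to an operator that is at most $2kI$. Therefore $E\le2kC^{-1}$. The two upper bounds on $E$ give $E^{1/2}(I+C/2k)E^{1/2}\le2I$. Thus
\[
E\le2(I+C/2k)^{-1}\le4(I+A/k)^{-1}.\qquad\square
\]

Let $\calX$ be the closure of $\{\rho/J(\rho):\rho\in\calF\}$. It is compact by (\ref{floor}). We extend $J(A,\cdot)$ linearly, so that $\min_AJ(A,X)=1$ for all $X\in\calX$.

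Choose $X_1,\ldots,X_K\in\calX$ that maximize the absolute value of their determinant, computed in a fixed basis of the span. By Cramer's rule, every $X\in\calX$ can be written as $\sum_ic_iX_i$ with $|c_i|\le1$. (This is a barycentric spanner \cite{AK}.) Consequently, every linear functional $e$ that is nonnegative on $\calX$ satisfies
\begin{equation}\label{span}
e(X)\le\sum_{i=1}^Ke(X_i)\qquad\text{for all }X\in\calX.
\end{equation}

Let $A_i$ be an optimal metric for $X_i$, and put $A=\frac1K\sum_iA_i\in\calA$. By (\ref{mono}), $J(A,X_i)\le K$. Applying (\ref{span}) to $e=J(A,\cdot)$ gives
\begin{equation}\label{univ}
J(A,\rho)\le K^2J(\rho)\qquad\text{for all }\rho\in\calF.
\end{equation}
Lemma \ref{dec} now gives the first claim.

Suppose the codebook is classical. The conditional error probability given the codewords is also a nonnegative linear functional $e$ on $\calX$. The expectation of $\sum_ie(X_i)$ over the codewords is at most $4K^2$. Fix a codebook for which the sum is at most $4K^2$, and apply (\ref{span}). This proves part (a).

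For the corollary, let $A^{(D)}$ satisfy (\ref{univ}) for the family of all systems with memory dimension $D$ and marginal $\rho_Y$. Take $A^{(D)}=0$ if that family is empty. Apply Lemma \ref{dec} to the metric $\sum_{D\ge1}2^{-D}A^{(D)}$, and use (\ref{dim}) and (\ref{mono}).

\subsection{Proof of Theorem \ref{main}(b)}

All our converses rest on the following lemma, which is proved in Appendix A.1. No commutation is assumed in it.

\begin{lemma}\label{key}
Let $\Pi$, $Q$ and $S$ be projectors on $Y\otimes Z$, $Y$ and $Z$, respectively. Let $r,t,c>0$ satisfy
\[
\rho\ge r\Pi,\qquad\rho_Y\ge tQ,\qquad c\Tr S\le1 .
\]
Then, with $w=\Tr[\Pi(Q\otimes S)]$,
\[
\Po(\rho)\ge\tfrac18\,rw\,\min\{1,\;k\,tcw\}.
\]
\end{lemma}

We first find an output state against which the rotations will be taken. Write $J=J(\rho)$. For $A\ge0$ and a state $\sigma$ on $Z$, let
\[
\Phi(A,\sigma)=J(A,\rho)+J\cdot\Tr[(\rho_Y\otimes\sigma)A].
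\]
If $A\in\calA$, the first term is at least $J$. If $A\notin\calA$, the second term exceeds $J$ for some $\sigma$. Hence $\inf_A\max_\sigma\Phi\ge J$. The function $\Phi$ is convex in $A$ and affine in $\sigma$, so there is a state $\sigma_0$ with $\Phi(A,\sigma_0)\ge J$ for all $A\ge0$. Put $\sigma=\frac12(\sigma_0+I/d_Z)$. Then
\begin{equation}\label{dual}
J\le J(A,\rho)+2J\cdot\Tr[(\rho_Y\otimes\sigma)A]\qquad\text{for all }A\ge0.
\end{equation}

Divide $[0,1]$ into $L$ levels. Level $i<L$ is the interval $(2^{-i},2^{1-i}]$, and level $L$ is $[0,2^{1-L}]$. Let $Q_i$ and $S_j$ be the spectral projectors of $\rho_Y$ and $\sigma$ for these levels. Since $\sigma\ge I/(2d_Z)$, we have $S_L=0$. With $\zeta$ a primitive $L$th root of unity, put
\[
U=\sum_i\zeta^iQ_i,\qquad V=\sum_j\zeta^jS_j .
\]
Conjugation by $U^a\otimes V^b$ preserves $\rho_Y$ and $\calA$, and hence it preserves $J$ and $\Po$. The average of the systems $\rho_{ab}$ is
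\[
\tau=\sum_{i,j}(Q_i\otimes S_j)\,\rho\,(Q_i\otimes S_j),
\]
which again has marginal $\rho_Y$. By linearity, it suffices to bound $\varepsilon=\Po(\tau)$ from below.

Let $\Pi_h$ be the spectral projector of $\tau$ for level $h$. It commutes with every $Q_i\otimes S_j$. Call $\beta=(h,i,j)$ \emph{regular} if $h<L$, $i<L$, and the projector $\Pi_\beta=\Pi_h(Q_i\otimes S_j)$ is nonzero. The mass of $\tau$ outside the regular projectors is at most
\begin{equation}\label{irr}
(d_Yd_Z+d_Y)\,2^{1-L}\le\frac1{8d_Z^2}\le\frac J4,
\end{equation}
where the last step is (\ref{floor}).

For regular $\beta$, let $p_\beta=\Tr[\tau\Pi_\beta]$ and $q_\beta=\Tr[(\rho_Y\otimes\sigma)\Pi_\beta]$. Apply Lemma \ref{key} to $\tau$, with the projectors $\Pi_h,Q_i,S_j$ and with $r=2^{-h}$, $t=2^{-i}$, $c=2^{-j}$. Since $p_\beta\le2rw$ and $q_\beta\le4tcw$, we obtain
\begin{equation}\label{blk}
p_\beta\min\{1,kq_\beta\}\le64\,\varepsilon .
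\end{equation}

Now substitute into (\ref{dual}) the operator
\[
A=\sum_{\beta\ \rm regular}\frac{\Pi_\beta}{4L^3q_\beta}.
\]
There are at most $L^3$ regular triples, so the last term of (\ref{dual}) is at most $J/2$. Since $A$ commutes with every $Q_i\otimes S_j$, we have $J(A,\rho)=J(A,\tau)$. By (\ref{irr}) and (\ref{blk}),
\[
J(A,\tau)\le\frac J4+\sum_{\beta\ \rm regular}p_\beta\min\{1,4L^3kq_\beta\}\le\frac J4+256\,L^6\varepsilon .
\]
Thus $J/4\le256L^6\varepsilon$, as claimed.

Finally, let $\rho$ be diagonal. The function $\inf_A\Phi(A,\sigma)$ is concave in $\sigma$ and invariant under conjugation by diagonal unitaries. Hence $\sigma_0$ may be chosen diagonal. Then $U$ and $V$ are diagonal, and $\rho_{ab}=\rho$.

\subsection{Proof of Theorem \ref{iid}}

We use four known facts.
\begin{enumerate}
\item[(F1)] \cite{Hay,HT} On the $n$th tensor power of a fixed space, there is an invertible, permutation-invariant state $\omega$ that commutes with every permutation-invariant operator. For some polynomial $g$, every permutation-invariant state $\nu$ satisfies $\nu\le g(n)\omega$ and has at most $g(n)$ distinct eigenvalues.
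\item[(F2)] \cite[Lemma 7]{HT} For $0<s\le1$, the quantity $\inf_\sigma F(s,\sigma)$ is additive. That is, its value for $\varrho^{\otimes n}$, with $\sigma$ ranging over states on $\calZ^{\otimes n}$, is $n$ times its value for $\varrho$.
\item[(F3)] (The position-based bound of \cite{CL}.) For every system $\rho$ and $s\in[0,1]$,
\[
\Po(\rho)\le1.102\,M^s\Tr\big[(\Tr_Y[\rho^\alpha\rho_Y^{1-\alpha}])^{1+s}\big].
\]
\item[(F4)] (The Araki--Lieb--Thirring inequality and its equality case \cite{Hiai}.) For $0<s\le1$ and every state $\sigma$, we have $F(s,\sigma)\le G(s,\sigma)$. When these are finite, equality holds if and only if $\varrho$ commutes with $\varrho_Y\otimes\sigma$.
\end{enumerate}

\noindent\emph{Upper bounds.} By (F3) and (\ref{sibson}), $\Po(\rho)\le e^{-n\Eo+o(n)}$.

To bound $J$, take $\omega$ from (F1) for the space $\calY\otimes\calZ$. Put $\pi=\rho_Y\otimes\Tr_Y\omega$, which commutes with $\omega$, and let $A=\omega\pi^{-1}$. Then $\Tr_Y[\rho_YA]=I$, so $A$ is a metric. Let $B=\pi^{s/2}\rho\,\pi^{s/2}$ and $\nu=B^\alpha/\Tr B^\alpha$. The state $\nu$ is permutation-invariant, so it commutes with $\omega$ and $\nu\le g(n)\omega$. Using $(1+x)^{-1}\le x^{-s}$, we get
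\[
J(\rho)\le k^s\Tr[\rho A^{-s}]=k^s(\Tr B^\alpha)^{1+s}\Tr[\nu^{1+s}\omega^{-s}]\le\big(k\,g(n)\big)^s(\Tr B^\alpha)^{1+s}.
\]
By (F2), the last factor is at most $\exp\{-n\inf_\sigma F(s,\sigma)\}$. Hence $J(\rho)\le e^{-n\Eu+o(n)}$.

\medskip\noindent\emph{Lower bounds.} The next lemma is a standard tilting argument, given in Appendix A.2.

\begin{lemma}\label{ld}
For each $n$, let $(p_\beta,q_\beta)$ be $e^{o(n)}$ pairs of positive numbers. Suppose that
\[
\frac1n\ln\sum_\beta p_\beta^\alpha q_\beta^{1-\alpha}\to\psi(\alpha)\qquad\text{for all }\alpha>0,
\]
with $\psi$ differentiable, and that $\frac1n\ln k\to R$. Then $H(s)=-(1+s)\psi(1/(1+s))$ is concave, and
\[
\limsup_{n\to\infty}-\frac1n\ln\max_\beta\,p_\beta\min\{1,kq_\beta\}\le\max_{0\le s\le1}\{H(s)-sR\}.
\]
\end{lemma}

Fix an invertible state $\sigma$ on $\calZ$, and let $\chi_n=(\varrho_Y\otimes\sigma)^{\otimes n}$. Let $\tau$ be any permutation-invariant system with marginal $\varrho_Y^{\otimes n}$. Let $\beta=(r,t,c)$ run over the triples of positive eigenvalues of $\tau$, $\varrho_Y^{\otimes n}$ and $\sigma^{\otimes n}$, with eigenprojectors $\Pi_r$, $Q_t$ and $S_c$. By (F1), there are polynomially many triples. Put
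\[
w=\Tr[\Pi_r(Q_t\otimes S_c)],\qquad p_\beta=rw,\qquad q_\beta=tcw,
\]
and discard the triples with $w=0$. Lemma \ref{key} and the spectral theorem give, respectively,
\begin{equation}\label{ns}
\Po(\tau)\ge\tfrac18\max_\beta p_\beta\min\{1,kq_\beta\},\qquad\sum_\beta p_\beta^\alpha q_\beta^{1-\alpha}=\Tr[\tau^\alpha\chi_n^{1-\alpha}].
\end{equation}

First take $\tau=\rho$. Then Lemma \ref{ld} applies with $H(s)=G(s,\sigma)$.

Next take $\tau=\sum_{t,c}(Q_t\otimes S_c)\rho(Q_t\otimes S_c)$, and let $b$ be the number of pairs $(t,c)$. This state is the mean, over real $\theta$ and $\theta'$, of the systems in part (b) with $U=\varrho_Y^{\sqrt{-1}\,\theta}$ and $V=\sigma^{\sqrt{-1}\,\theta'}$. So $\Po(\tau)$ is a lower bound on the supremum in part (b).

For $\alpha>0$, let $B=\chi_n^{(1-\alpha)/2\alpha}\rho\,\chi_n^{(1-\alpha)/2\alpha}$ and $B'=\sum_{t,c}(Q_t\otimes S_c)B(Q_t\otimes S_c)$. Since $\tau$ commutes with $\chi_n$, we have $\Tr[\tau^\alpha\chi_n^{1-\alpha}]=\Tr B'^\alpha$. The pinching inequality gives $B\le bB'$, and the eigenvalues of each block of $B'$ are dominated by those of $B$. Therefore
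\[
b^{-\alpha}\Tr B^\alpha\le\Tr B'^\alpha\le b\Tr B^\alpha .
\]
The operator $B$ is a tensor power, and $b$ is polynomial in $n$. So Lemma \ref{ld} applies with $H(s)=F(s,\sigma)$. The corresponding $\psi$ is differentiable, because $\varrho^{1/2}\chi^{(1-\alpha)/\alpha}\varrho^{1/2}$ is smooth in $\alpha$ and positive definite on the support of $\varrho$.

It remains to optimize over $\sigma$. The map $\sigma\mapsto\sigma^u$ is operator concave for $u\in[0,1]$, and $X\mapsto\Tr X^\alpha$ is concave and increasing for $\alpha\le1$. Hence $G$ and $F$ are convex in $\sigma$. They are concave in $s$ by Lemma \ref{ld}. Interchanging $\inf_\sigma$ and $\max_s$ gives $\Po(\rho)\ge e^{-n\Eo-o(n)}$, and it proves part (b).

The systems in part (b) form a family of polynomial dimension on which $J$ is constant. Part (b) and Theorem \ref{main}(a) therefore give $J(\rho)\ge e^{-n\Eu-o(n)}$. This completes part (a).

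\medskip\noindent\emph{Part (c).} By (F4), $\Eu\le\Eo$. Suppose that $\Eu=\Eo>0$, and let $s$ attain $\Eu$. Then $s>0$, it also attains $\Eo$, and $\inf_\sigma F(s,\sigma)=\inf_\sigma G(s,\sigma)$. By (\ref{sibson}) and continuity, $F=G$ at $\sigma\propto\Gamma_s^{1+s}$. The commutation follows from (F4).

Conversely, suppose that the commutation holds at a maximizer $s$. Taking inverses on supports, put $A=\varrho^\alpha(\varrho_Y^\alpha\otimes\Gamma_s)^{-1}$. This is a positive operator with the same support as $\varrho$, and
\[
\Tr_Y[\varrho_YA]=\Gamma_s\Gamma_s^{-1}\le I,\qquad\Tr[\varrho A^{-s}]=\Tr\Gamma_s^{1+s}.
\]
The metric $A^{\otimes n}$ then gives $J(\rho)\le k^s(\Tr\Gamma_s^{1+s})^n$. By part (a), $\Eu\ge\Eo$.

\subsection{Proof of Theorem \ref{mem}}

Let $\calE'(X)=\Tr[X]\,\calE(\mu)$. Both $\calE$ and $\calE'$ have positive definite Choi matrices. Hence there is a constant $C$ such that $C\calE'-\calE$ and $C\calE-\calE'$ are completely positive.

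Fix $\ell$. Replacing $\calE$ by $\calE'$ at the start of each group of $\ell$ symbols makes the groups independent. The state of a final incomplete group is positive definite, so it is within a constant factor of the maximally mixed state. Therefore
\begin{equation}\label{comp}
\Delta^{-1}\tilde\rho_n\le\rho_n\le\Delta\tilde\rho_n,\qquad\Delta=O(C^{n/\ell}),
\end{equation}
where $\tilde\rho_n$ is $\rho_\ell^{\otimes\lfloor n/\ell\rfloor}$ tensored with the maximally mixed state on the remaining symbols. The same inequalities hold for the marginals on $Y$. They also hold after both states are averaged over rotations of the output.

Passing from $\tilde\rho_n$ to $\rho_n$ costs at most a factor $\Delta^2$ in each of the following bounds.
\begin{itemize}
\item If $A$ is a metric for $\tilde\rho_n$, then $A/\Delta$ is a metric for $\rho_n$. By (\ref{mono}), $J(\rho_n)\le\Delta^2J(\tilde\rho_n)$. The same holds with the two states interchanged.
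\item In Lemma \ref{key}, the same projectors may be used with $r/\Delta$ and $t/\Delta$.
\item In (F3), operator monotonicity of powers shows that $\Tr_Y[\rho^\alpha\rho_Y^{1-\alpha}]$ grows by a factor of at most $\Delta$.
\end{itemize}
The maximally mixed factor affects none of these quantities. For $J$, this follows by averaging the metric over that factor and using operator convexity of the inverse.

We may thus apply the proof of Theorem \ref{iid}, with $\varrho=\rho_\ell$ and rate $\ell R$. Every limit point of $-\frac1n\ln\Po(\rho_n)$ lies within $2\ell^{-1}\ln C$ of $\Eo(\ell R;\rho_\ell)/\ell$. The same is true for $J$ and $\Eu$. Since $\ell$ is arbitrary, all the asserted limits exist and agree.

As the codebook is classical, $\rho_\ell$ commutes with its marginal on $Y$. The rotations $U$ in the proof of Theorem \ref{iid}(b) then act trivially, and only the rotations $V$ are needed. That proof, together with (\ref{comp}), bounds the last limit superior in the theorem by
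\[
\frac{\Eu(\ell R;\rho_\ell)}\ell+\frac{2\ln C}\ell\le\bar E_{\rm u}(R)+\frac{4\ln C}\ell .
\]
It remains to take $\ell$ large.

\subsection{Proof of Theorem \ref{two}}

We use the matrix geometric mean, as Mosonyi, Szil\'agyi and Weiner \cite{MSW} did in composite hypothesis testing. Let $P(0)=0.95$ and $P(1)=0.05$. Define
\[
W_\pm(0)=\gamma_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
W_\pm(1)=\frac1{100}\begin{pmatrix}2&\pm7\sqrt3\\\pm7\sqrt3&98\end{pmatrix},\qquad
\gamma_1=\frac1{100}\begin{pmatrix}1&0\\0&49\end{pmatrix},
\]
and let $\varrho_\pm=\sum_yP(y)|y\rangle\langle y|\otimes W_\pm(y)$. The two systems differ by an output unitary, so they have the same $\Eo$.

The upper left entry of $W_\pm(1)^{1/2}$ is $0.09/\sqrt{1.14}$. Hence
\[
\Tr\Gamma_1^2=0.905+0.095\cdot\frac{0.09}{\sqrt{1.14}}<0.91301,
\]
and the choice $s=1$ gives $\Eo(R)>-\ln0.91301-R$.

Direct multiplication shows that $W_-(1)=\gamma_1W_+(1)^{-1}\gamma_1$. So the matrices $\gamma_1^{-1/2}W_\pm(1)\gamma_1^{-1/2}$ are inverses of each other. Since $x+x^{-1}\ge2$, it follows that $W_+(1)^{\otimes j}+W_-(1)^{\otimes j}\ge2\gamma_1^{\otimes j}$ for every $j$. With $\gamma=\sum_yP(y)|y\rangle\langle y|\otimes\gamma_y$, we obtain
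\[
\tau:=\tfrac12\big(\varrho_+^{\otimes n}+\varrho_-^{\otimes n}\big)\ge\gamma^{\otimes n}.
\]

Lemma \ref{key} thus applies to $\tau$ with the eigenvalues and eigenprojectors of $\gamma^{\otimes n}$. Repeat the argument that follows (\ref{ns}), with $\gamma^\alpha$ in place of $\varrho^\alpha$ and with the marginal $P$ unchanged. It gives
\[
\limsup_{n\to\infty}-\frac1n\ln\Po(\tau)\le\max_{0\le s\le1}\Big\{-\ln\Tr\Big[\Big(\sum_yP(y)\gamma_y^\alpha\Big)^{1/\alpha}\Big]\Big\}.
\]
The matrices $\gamma_y$ are diagonal, and power means increase with $\alpha$. So the maximum is attained at $\alpha=1/2$, where it equals
\[
-\ln(0.955^2+0.035^2)=-\ln0.91325 .
\]
Finally, $\max_\pm\Pe(\Lambda,\varrho_\pm^{\otimes n})\ge\Po(\tau)$ and $\ln(0.91325/0.91301)>2\cdot10^{-4}$. This proves the theorem.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1 Proof of Lemma \ref{key}}

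Assume that $w>0$, since otherwise there is nothing to prove. Put
\[
\eta=tQ,\qquad\xi=\eta\rho_Y^{-1}\eta,\qquad\phi=\Tr_Y[\eta\Pi],\qquad f=(k\phi+2I)^{-1}.
\]
We have $\eta^2=t\eta$, and $\xi\le\eta$ because $\eta\le\rho_Y$. The operators $\phi$ and $f$ act on $Z$. A subscript $m$ on $\Pi$, $\eta$ or $\xi$ denotes the copy in which $Y$ is the register $Y_m$.

Fix a decoder with error probability $\Pe$. Counting every error once as a miss and once as a false alarm gives
\[
2\Pe=\frac1M\sum_m\Big\{\Tr[\rho^{(m)}(I-\Lambda_m)]+\sum_{j\ne m}\Tr[\rho^{(j)}\Lambda_m]\Big\}.
\]
After relabeling, the term $m=1$ is at most $2\Pe$. Write $T=\Lambda_1$. We have $\rho^{(j)}\ge r\Pi_jN_j$, where $\Pi_j$ commutes with $N_j$. Also $T^2\le T$ and $(I-T)^2\le I-T$. Therefore
\begin{equation}\label{a1}
\|(I-T)\Pi_1N_1^{1/2}\|_2^2+\sum_{j=2}^M\|N_j^{1/2}\Pi_jT\|_2^2\le\frac{2\Pe}r .
\end{equation}

For $j\ge2$, let $N_{1j}=\bigotimes_{i\ne1,j}\rho_{Y_i}$ and define
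\[
O_j=\Pi_1\,f\,\eta_1\eta_jN_{1j}\,\Pi_j .
\]
Tracing out the codebook registers one at a time gives $\Tr O_j=\Tr[\phi f\phi]$. Since $\Pi_1O_j=O_j=O_j\Pi_j$, inserting $I=(I-T)+T$ yields
\begin{equation}\label{a2}
k\Tr[f\phi^2]=\Tr\Big[(I-T)\Pi_1N_1^{1/2}\cdot N_1^{-1/2}\sum_jO_j\Big]+\sum_j\Tr\big[N_j^{1/2}\Pi_jT\cdot O_jN_j^{-1/2}\big].
\end{equation}

We need the norms of the second factors in (\ref{a2}). In each product below, every register that is not displayed carries the state $\rho_Y$, whose trace is 1. For distinct $i,j\ge2$,
\begin{align*}
O_i^\dagger N_1^{-1}O_j&=(\Pi_i\eta_i)\,f\,(\eta_1\Pi_1\eta_1)\,f\,(\eta_j\Pi_j),\\
O_j^\dagger N_1^{-1}O_j&=\Pi_j\,\xi_j\,f\,(\eta_1\Pi_1\eta_1)\,f\,\Pi_j,\\
O_jN_j^{-1}O_j^\dagger&=\Pi_1\,\xi_1\,f\,(\eta_j\Pi_j\eta_j)\,f\,\Pi_1 .
\end{align*}
Now $\Tr_Y[\eta\Pi\eta]=t\phi$ and $\Tr_Y[\xi\Pi]\le\phi$. So the first line has trace $t\Tr[f^2\phi^3]$, and each of the other two has trace at most $t\Tr[f^2\phi^2]$. Hence
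\begin{equation}\label{a3}
\Big\|N_1^{-1/2}\sum_jO_j\Big\|_2^2+\sum_j\|O_jN_j^{-1/2}\|_2^2\le t\Tr[f^2(k^2\phi^3+2k\phi^2)]=tk\Tr[f\phi^2].
\end{equation}
Apply the Cauchy--Schwarz inequality to (\ref{a2}), and use (\ref{a1}) and (\ref{a3}). The result is
\begin{equation}\label{a4}
\Pe\ge\frac r{2t}\Tr\big[k\phi^2(k\phi+2I)^{-1}\big].
\end{equation}

For $x\ge0$ and $0\le\theta\le\frac12$,
\[
\frac{kx^2}{kx+2}\ge\theta x-\frac{\theta^2}k .
\]
Indeed, the left side is at least $x/2$ if $kx\ge2$, and at least $kx^2/4$ otherwise. We restrict the trace in (\ref{a4}) to the range of $S$, and use $\Tr[S\phi]=tw$ and $\Tr S\le1/c$. This gives
\[
\Pe\ge\frac r{2t}\Big(\theta tw-\frac{\theta^2}{kc}\Big).
\]
For $\theta=\frac12\min\{1,ktcw\}$, the expression in parentheses is at least $\theta tw/2$. Thus $\Pe\ge r\theta w/4$, which is the claim.

\subsection*{A.2 Proof of Lemma \ref{ld}}

The function $\psi$ is a limit of convex functions, so it is convex. Its perspective is then convex, and $H$ is concave.

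Let $s$ maximize $H(s)-sR$ on $[0,1]$, and put $\alpha=1/(1+s)$. Consider the probability distribution $v_\beta\propto p_\beta^\alpha q_\beta^{1-\alpha}$. By the Chernoff bound and the differentiability of $\psi$, the variable $\frac1n\ln(p_\beta/q_\beta)$ converges in $v$-probability to $\psi'(\alpha)$. There are only $e^{o(n)}$ indices, so some $\beta$ satisfies both $v_\beta=e^{-o(n)}$ and $\frac1n\ln(p_\beta/q_\beta)=\psi'(\alpha)+o(1)$. For this index,
\begin{align*}
-\tfrac1n\ln p_\beta&\to-\psi(\alpha)-(1-\alpha)\psi'(\alpha)=H(s)-sH'(s),\\
-\tfrac1n\ln q_\beta&\to-\psi(\alpha)+\alpha\psi'(\alpha)=H'(s).
\end{align*}
So $p_\beta\min\{1,kq_\beta\}$ has exponent
\[
H(s)-sH'(s)+\max\{0,H'(s)-R\}.
\]
By optimality, $H'(s)=R$ if $0<s<1$, $H'(s)\le R$ if $s=0$, and $H'(s)\ge R$ if $s=1$. In each case the exponent equals $H(s)-sR$.

\begin{thebibliography}{99}
\bibitem{AJW} A.~Anshu, R.~Jain and N.~A.~Warsi, ``Building blocks for communication over noisy quantum networks,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~65, 2019.
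\bibitem{AK} B.~Awerbuch and R.~Kleinberg, ``Online linear optimization and adaptive routing,'' \emph{J.\ Comput.\ Syst.\ Sci.}, vol.~74, 2008.
\bibitem{BT} S.~Beigi and M.~Tomamichel, ``Lower bounds on error exponents via a new quantum decoder,'' arXiv:2310.09014.
\bibitem{CL} H.-C.~Cheng and P.-C.~Liu, ``Error exponents for quantum packing problems via an operator layer cake theorem,'' arXiv:2507.06232.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.
\bibitem{EF} N.~Elkayam and M.~Feder, ``Universal decoding via the pairwise error probability,'' arXiv:2609.27887.
\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner, ``Finitely correlated states on quantum spin chains,'' \emph{Commun.\ Math.\ Phys.}, vol.~144, 1992.
\bibitem{FL} M.~Feder and A.~Lapidoth, ``Universal decoding for channels with memory,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~44, 1998.
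\bibitem{Gal} R.~G.~Gallager, ``The random coding bound is tight for the average code,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~19, 1973.
\bibitem{Hay} M.~Hayashi, ``Universal coding for classical-quantum channel,'' \emph{Commun.\ Math.\ Phys.}, vol.~289, 2009.
\bibitem{HT} M.~Hayashi and M.~Tomamichel, ``Correlation detection and an operational interpretation of the R\'enyi mutual information,'' \emph{J.\ Math.\ Phys.}, vol.~57, 2016.
\bibitem{Hiai} F.~Hiai, ``Equality cases in matrix norm inequalities of Golden--Thompson type,'' \emph{Linear Multilinear Algebra}, vol.~36, 1994.
\bibitem{LZ} A.~Lapidoth and J.~Ziv, ``On the universality of the LZ-based decoding algorithm,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~44, 1998.
\bibitem{Mer} N.~Merhav, ``Universal decoding using a noisy codebook,'' arXiv:1609.00549.
\bibitem{MSW} M.~Mosonyi, Z.~Szil\'agyi and M.~Weiner, ``On the error exponents of binary state discrimination with composite hypotheses,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~68, 2022.
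\bibitem{NS} M.~Nussbaum and A.~Szko{\l}a, ``The Chernoff lower bound for symmetric quantum hypothesis testing,'' \emph{Ann.\ Statist.}, vol.~37, 2009.
\bibitem{Sion} M.~Sion, ``On general minimax theorems,'' \emph{Pacific J.\ Math.}, vol.~8, 1958.
\bibitem{WHMC} K.~Watanabe, M.~Hayashi, T.~Matsuura and H.-C.~Cheng, ``Universality sacrifices reliability in classical-quantum channel coding,'' arXiv:2610.01941.
\bibitem{Ziv} J.~Ziv, ``Universal decoding for finite-state channels,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~31, 1985.
\end{thebibliography}
\end{document}
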